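# A short proof that cubic graphs with a MED decomposition are (7,2)-edge-choosable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cranston and West proved that a cubic graph is (7,2)-edge-choosable if it decomposes into a matching, even cycles and independent double-stars. We give a short, self-contained proof. It needs only a weaker independence condition, and it also gives $(7m,2m)$-edge-choosability for every $m$.

## 1. Introduction

A graph is *$(r,s)$-edge-choosable* if, whenever each edge $e$ has a list $L(e)$ of $r$ colors, we can give each edge $s$ colors from its list so that adjacent edges receive disjoint sets.

A *double-star* is the six-vertex tree with two adjacent vertices of degree 3, called its *centers*. It has one *center edge* and four *leaf edges*. A *MED decomposition* of a cubic graph $G$ is a partition of its edges into

- a matching $M$,
- vertex-disjoint even cycles, and
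- vertex-disjoint double-stars whose leaves together form an independent set in $G$.

**Theorem 1** (Cranston and West [1, Theorem 7]). *Every cubic graph with a MED decomposition is $(7,2)$-edge-choosable.*

**Previous results.** Mohar conjectured that every cubic graph is $(7,2)$-edge-choosable, which would be best possible. A Brooks-type theorem of Tuza and Voigt shows that lists of size 8 always suffice. Lists of size 6 suffice for 3-edge-colorable planar cubic graphs, by Ellingham and Goddyn [3], and for the Petersen graph, by Haxell and Naserasr. See [1] for an account of these results. Cranston and West also showed that 3-edge-colorable graphs are $(\lceil 7m/2\rceil,m)$-edge-choosable, and they applied Theorem 1 to many snarks.

The only earlier proof of Theorem 1 that I know is the original one. It processes the cycles one at a time while the lists shrink. It keeps track of "needy" edges and their "sponsors", and it uses two technical lemmas (Lemmas 5 and 6 of [1]) and a case analysis on how the lists compare.

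**What is new.** Two ideas remove all of that machinery.

1. We choose a color for each *end* of a matching edge, both times from its full list. It does no harm if the two choices agree. Hence the cycles need not be ordered, and no lists are updated between them.
2. Before choosing, we reroute the cycles through the center edges. One simultaneous choice then provides for the center edges as well.

We keep from [1] the plan of leaving four colors available on each cycle edge. We also keep the elementary argument of their Lemma 1 and Corollary 2, a version of which is proved in full as Lemma 2 below. No outside result is used.

Sections 2 and 3 contain the whole proof. Section 4 shows that the same steps give a stronger theorem. We do not settle Mohar's conjecture.

## 2. A lemma on paths and cycles

**Lemma 2.** *Let $X$ be a multigraph of maximum degree at most 2 in which every vertex and every edge has a list $L(\cdot)$ of $k$ colors. For $1\le j\le k$, there are $j$-element sets $T(v)\subseteq L(v)$ such that*
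$$|L(uv)\cap (T(u)\cup T(v))|\le j\qquad\text{for every edge } uv .$$

*Proof.* First let $j=1$, and write $T(v)=\{t(v)\}$. Given $t(u)$, we can satisfy an edge $uv$ by reserving $k-1$ colors of $L(uv)$ other than $t(u)$ and choosing an unreserved color $t(v)\in L(v)$. So a path can be handled from one end, starting with any color.

On a cycle whose vertex and edge lists are all equal, use one color throughout. On any other cycle, some vertex $v$ and incident edge $g$ have different lists. Choose $t(v)\in L(v)\setminus L(g)$, which satisfies $g$, and continue along the path obtained by deleting $g$.

For general $j$, do this $j$ times. After each round, delete $t(v)$ from the list of each vertex $v$, and delete one color from the list of each edge $uv$ so that neither $t(u)$ nor $t(v)$ remains in it. At the end $uv$ has $k-j$ colors left, none of which was chosen at $u$ or $v$. ∎

## 3. Proof of Theorem 1

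Fix a MED decomposition of $G$ and lists of size 7. A center has all three of its edges in its double-star. Any other vertex $v$ meets at most one edge of $M$ and at most one double-star edge, so it lies on one of the cycles. It therefore has exactly one non-cycle edge, which we call its *spoke* $s_v$. The spoke is a leaf edge if $v$ is a leaf, and it belongs to $M$ otherwise. In particular, two non-cycle edges can meet only at a center.

At each center, call one of its two leaves *special* and the other *ordinary*. We use the independence of the leaves only through the following consequence:

$$\text{no special leaf is adjacent to a leaf.}\tag{$*$}$$

Steps 1–4 color the non-cycle edges so that each cycle edge keeps four available colors. Step 5 colors the cycles.

**Step 1: reroute and choose.** Form a graph $X$ from the union of the cycles as follows. Delete one cycle edge at each special leaf. Then join the two special leaves of each double-star by a new edge. The graph $X$ has maximum degree at most 2.

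Give each vertex $v$ of $X$ the list $L(s_v)$. Give each new edge the list of the center edge of its double-star. The surviving cycle edges keep their own lists. Lemma 2 with $k=7$ and $j=1$ gives colors $t(v)\in L(s_v)$ such that

$$|L(uv)\cap\{t(u),t(v)\}|\le 1\qquad\text{for every edge }uv\text{ of }X.\tag{1}$$

**Step 2: the matching and the ordinary leaves.** Give each edge $uv\in M$ two colors from its list, including $t(u)$ and $t(v)$, which may be equal. For each ordinary leaf $a$, put the color $t(a)$ on $s_a$.

A cycle edge $uv$ with no special end belongs to $X$, and its spokes $s_u$ and $s_v$ now carry $t(u)$ and $t(v)$, respectively. By (1), once these spokes have two colors each, they use at most $1+2=3$ colors of $L(uv)$. So $uv$ will keep four colors.

**Step 3: the special leaves.** Let $b$ be a special leaf, and let $a$ be the ordinary leaf at the same center. Let $bw_1$ and $bw_2$ be the cycle edges at $b$, where $bw_2$ is the one deleted in Step 1. By $(*)$, neither $w_1$ nor $w_2$ is a leaf. Hence $bw_1$ belongs to $X$, and the spokes $s_{w_1},s_{w_2}\in M$ already have their two colors.

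For $i=1,2$, reserve a set $R_i$ of five colors of $L(bw_i)$ that are not used on $s_{w_i}$. We can require $t(b)\notin R_1$. Indeed, $t(b)$ and $t(w_1)$ exclude at most one color of $L(bw_1)$ by (1), and the second color of $s_{w_1}$ excludes at most one more.

Since $5+1<7$, we can choose
$$c_i\in L(s_b)\setminus\big(R_i\cup\{t(a)\}\big)\qquad(i=1,2),$$
taking $c_1=t(b)$ unless $t(b)=t(a)$. Put $c_1$ and $c_2$, which may be equal, on $s_b$. Once $s_b$ has two colors, at most one of them lies in $R_i$, so $bw_i$ will keep four colors. Moreover, since $t(b)\in\{t(a),c_1\}$,

$$s_a\text{ and }s_b\text{ together now carry }t(b)\text{ and at most two other colors.}\tag{2}$$

**Step 4: finish the double-stars.** Consider a double-star with center edge $e$ and special leaves $b,b'$. By (1) applied to the new edge $bb'$, the list $L(e)$ contains at most one color of $\{t(b),t(b')\}$. By (2), the four leaf edges therefore use at most $1+2+2=5$ colors of $L(e)$. Give $e$ two of the remaining colors.

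Now give a second color, in turn, to each leaf edge that has only one. At most five colors are forbidden: its own color, the two on $e$, and at most two on the adjacent leaf edge.

**Step 5: the cycles.** Every cycle edge has four colors in its list that appear on neither adjacent spoke. Take these as its new list. Each cycle is even, so we can call its edges alternately red and blue. Contract each red edge to a vertex that inherits its list, and apply Lemma 2 to the contracted cycles with $k=4$ and $j=2$. This gives two colors to each red edge and leaves two for each blue edge, completing the coloring. ∎

## 4. A stronger theorem from the same steps

For vertex colorings, $(r,s)$-choosability does not in general imply $(rm,sm)$-choosability [2]. The proof above, however, scales directly.

**Theorem 3.** *Suppose that the edges of a cubic graph $G$ are partitioned into a matching, vertex-disjoint even cycles and vertex-disjoint double-stars. Suppose that at each center, at least one of its two leaves is adjacent to no leaf of any of the double-stars. Then $G$ is $(7m,2m)$-edge-choosable for every $m\ge1$.*

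*Proof.* Choose the special leaves so that $(*)$ holds, and keep the notation of Section 3.

1. Apply Lemma 2 to $X$ with $k=7m$ and $j=m$, obtaining sets $T(v)\subseteq L(s_v)$.

2. Give each $uv\in M$ a set of $2m$ colors from its list that contains $T(u)\cup T(v)$. Put $T(a)$ on $s_a$ for each ordinary leaf $a$. A cycle edge with no special end will lose at most $m+2m$ colors, and so will keep $4m$.

3. At a special leaf $b$, reserve a set $R_i$ of $5m$ colors of $L(bw_i)$ not used on $s_{w_i}$, for $i=1,2$. We can require $R_1\cap T(b)=\emptyset$, because $T(b)\cup T(w_1)$ excludes at most $m$ colors and $s_{w_1}$ carries only $m$ further colors. Choose $m$-element sets
$$C_i\subseteq L(s_b)\setminus(R_i\cup T(a)),\qquad\text{with } C_1\supseteq T(b)\setminus T(a),$$
and put $C_1\cup C_2$ on $s_b$. Once $s_b$ has $2m$ colors, at most $m$ of them lie in $R_i$, so $bw_i$ will keep $4m$ colors. The edges $s_a$ and $s_b$ together now carry $T(b)$ and at most $2m$ other colors.

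4. Each center edge has lost at most $m+2m+2m=5m$ colors, so we can give it $2m$. Each leaf edge can then be completed to $2m$ colors in turn, since the two adjacent edges of its double-star carry at most $4m$ colors.

5. Color the cycles as in Step 5, using Lemma 2 with $k=4m$ and $j=2m$. ∎

The last step of each proof reproves a case of the known fact that even cycles are $(2j,j)$-choosable. See Erdős, Rubin and Taylor [4] and Tuza and Voigt [5].

## References

[1] D. W. Cranston and D. B. West, Classes of 3-regular graphs that are (7,2)-edge-choosable, *SIAM J. Discrete Math.* 23 (2009), 872–881. Statement numbers refer to arXiv:0806.1348.

[2] Z. Dvořák, X. Hu and J.-S. Sereni, A 4-choosable graph that is not (8:2)-choosable, arXiv:1806.03880.

[3] M. N. Ellingham and L. Goddyn, List edge colourings of some 1-factorable multigraphs, *Combinatorica* 16 (1996), 343–352.

[4] P. Erdős, A. L. Rubin and H. Taylor, Choosability in graphs, in *Proc. West Coast Conf. on Combinatorics, Graph Theory and Computing* (Arcata, 1979), 1980, 125–157.

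[5] Zs. Tuza and M. Voigt, Every 2-choosable graph is $(2m,m)$-choosable, *J. Graph Theory* 22 (1996), 245–252.
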